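\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\sgnorm}[1]{\|#1\|_{\psi_2}}
\newcommand{\lecx}{\le_{\mathrm{cx}}}

\begin{document}

\title{Sharp bounds on the number of Gaussian summands of a sub-Gaussian vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
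\maketitle

\begin{abstract}
We prove that a centered random vector is a sum of three dependent standard Gaussian vectors as soon as its sub-Gaussian parameter, or its sub-Gaussian norm, is at most that of a standard Gaussian vector. No rescaling is needed, and the number three is optimal. More generally, let $\kappa$ be the least factor such that $\kappa$ times a standard Gaussian vector dominates $X$ in the convex order. Then the least number of Gaussian summands of $X$ lies between $\lceil \kappa \rceil$ and $\max\{3, \lceil \kappa \rceil + 1\}$, and these bounds are attained by Gaussian and Rademacher laws, respectively. We also show that the best dimension-free constant in the sub-Gaussian comparison theorem lies between $1.322$ and $1.753$. In particular, it exceeds the one-dimensional constant $\sqrt{\pi/2}$.
\end{abstract}

\section{Introduction}

Let $X$ be a centered random vector in $\R^d$, and let $G$ be a standard Gaussian vector in $\R^d$. The tails of the one-dimensional marginals of $X$ are measured by the \emph{sub-Gaussian parameter} and the \emph{sub-Gaussian norm},
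\begin{align*}
 \sigma_X &= \inf\big\{ \sigma \ge 0 \colon \E e^{\ip{v}{X}} \le e^{\sigma^2 |v|^2/2} \text{ for all } v \in \R^d \big\}, \\
 \sgnorm{X} &= \inf\big\{ K > 0 \colon \E e^{\ip{u}{X}^2/K^2} \le 2 \text{ for all unit vectors } u \big\}.
\end{align*}
For instance, $\sigma_G = 1$ and $\sgnorm{G} = \sqrt{8/3}$. Leskel\"a and Zhukov \cite{LZ} found the sharp constants relating these two quantities:
\begin{equation}
 \label{eq:LZ}
 \sqrt{3/8} \cdot \sgnorm{X} \le \sigma_X \le \sqrt{\log 2} \cdot \sgnorm{X}.
\end{equation}

Two further quantities compare the whole law of $X$ with that of $G$. Write $X \lecx Y$ if $\E f(X) \le \E f(Y)$ for all convex $f \colon \R^d \to \R$. Call $X$ a \emph{sum of $k$ standard Gaussian vectors} if it has the law of $G_1 + \dots + G_k$, where each $G_i$ is distributed as $G$ and the dependence between the summands is arbitrary. Define
\begin{align*}
 \kappa_X &= \inf\{ c \ge 0 \colon X \lecx cG \}, \\
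 N(X) &= \inf\{ k \ge 1 \colon \text{$X$ is a sum of $k$ standard Gaussian vectors} \}.
\end{align*}
Jensen's inequality and exponential test functions show that
\begin{equation}
 \label{eq:Trivial}
 \sigma_X \le \kappa_X \le N(X).
\end{equation}

The reverse inequalities are much deeper. Van Handel \cite{vH}, extending Talagrand's comparison theorem \cite{Tal87}, showed that $\kappa_X \le C \sigma_X$ for a universal constant $C$. Hua, Song, and Tudose \cite{HST} proved that $\kappa_X \le 1$ implies $N(X) \le 3$, and thereby solved Talagrand's convexity problem. Together these results show that every vector with $\sigma_X \le 1$ is a sum of a universally bounded number of standard Gaussian vectors. This paper determines that number.

\begin{theorem}
\label{the:Three}
Any centered random vector $X$ in $\R^d$ with $\sigma_X \le 1$, or with $\sgnorm{X} \le \sqrt{8/3}$, is a sum of three standard Gaussian vectors. The number three is optimal in every dimension.
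\end{theorem}

Theorem~\ref{the:Three} follows from two results which reverse the two inequalities in \eqref{eq:Trivial}. The first one identifies $N(X)$ up to an additive error of one whenever $\kappa_X > 1$.

\begin{theorem}
\label{the:Summands}
Let $X$ be a centered random vector in $\R^d$. If $k \ge 3$ and $\kappa_X \le \sqrt{k(k-1)}$, then $X$ is a sum of $k$ standard Gaussian vectors. In particular, when $\kappa_X$ is finite,
\begin{equation}
 \label{eq:Summands}
 \lceil \kappa_X \rceil \le N(X) \le \max\{ 3, \lceil \kappa_X \rceil + 1 \},
\end{equation}
and neither bound can be improved.
\end{theorem}

\begin{theorem}
\label{the:Comparison}
For any centered random vector $X$ in $\R^d$,
\[
 \kappa_X \le c_0 \, \sigma_X,
 \qquad \text{where} \qquad
 c_0 = \frac{4 e^2 \log 5}{8 + e^2 \log^2 5} < 1.753.
\]
The constant $c_0$ cannot be replaced by $1.311$ when $d \ge 2$, nor by $1.322$ when $d \ge 3$.
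\end{theorem}

The following examples account for the optimality statements. The last two are verified in Section~\ref{sec:Lower}.

\begin{example}
\label{exa:Gaussian}
Let $X = kG$ for an integer $k \ge 1$. Then $\kappa_X = N(X) = k$, so the lower bound in \eqref{eq:Summands} is attained.
\end{example}

\begin{example}
\label{exa:Rademacher}
Let $X = \pm a e_1$ with equal probabilities, where $a > 0$ and $e_1$ is a unit vector. Then $\sigma_X = a$, $\kappa_X = a \sqrt{\pi/2}$, and $N(X) \ge 3$, however small $a$ is. If $\kappa_X$ is an integer $k \ge 2$, then $N(X) = k+1$. Hence the upper bound in \eqref{eq:Summands} is attained.
\end{example}

\begin{example}
\label{exa:Simplex}
Let $X$ be centered and uniform on the vertices of an equilateral triangle. Then $\kappa_X > 1.311 \, \sigma_X$. For a regular tetrahedron, $\kappa_X > 1.322 \, \sigma_X$.
\end{example}

The problem of bounding $N(X)$ goes back to Song \cite{Song}. In \cite[Problem 2]{HST} it is stated under the weaker tail condition
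\begin{equation}
 \label{eq:Tail}
 \pr( |\ip{u}{X}| \ge t ) \le 2 e^{-t^2/2}
 \qquad \text{for all $t \ge 0$ and all unit vectors $u$}.
\end{equation}

\begin{corollary}
\label{the:Tail}
Any centered random vector satisfying \eqref{eq:Tail} is a sum of four standard Gaussian vectors.
\end{corollary}

To our knowledge, the best earlier bound on the number of summands is $N(X) \le 3 \lceil \kappa_X \rceil$, which follows from \cite{HST}. The comparison $\kappa_X \le C \sigma_X$ has several proofs, including one in \cite{vH} based on Liu's tensorisation argument \cite{Liu} and a very short one by Song and Talagrand \cite{ST}. Both are stated with an unspecified constant. Sharp constants are known on the real line: Zhang \cite{Zhang} showed that $\kappa_X \le \sqrt{\pi/2} \, \sigma_X \approx 1.253 \, \sigma_X$, and Davis and Power \cite{DP} treated the tail condition. Example~\ref{exa:Simplex} shows that Zhang's constant already fails in the plane. Two questions are not settled here: the exact value of the best constant in Theorem~\ref{the:Comparison}, and whether three summands suffice in Corollary~\ref{the:Tail}.

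The proof of Theorem~\ref{the:Comparison} uses the reduction to Fernique's functional from \cite{Liu,vH}, chaining with mutual information in the spirit of \cite{AAV}, and a fixed-marginal version of Zadik's identity \cite{Zadik} between Gaussian width and the integrated error of maximum likelihood estimation. The new step is to chain along decoders of a Gaussian channel run backwards, and to play two such chains against each other. The proof of Theorem~\ref{the:Summands} starts from the log-concave coupling of \cite{HST} and, as in \cite{Song}, represents log-concave laws by stochastic integrals. The new step is to make all $k$ summands carry the signal $X$ while their noise terms cancel exactly.

Section~\ref{sec:Comparison} proves the upper bound in Theorem~\ref{the:Comparison}. Section~\ref{sec:Decomposition} constructs the Gaussian summands and deduces Theorem~\ref{the:Three} and Corollary~\ref{the:Tail}. Section~\ref{sec:Lower} contains the lower bounds.

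\section{Proof of convex order bound}
\label{sec:Comparison}

By scaling, we may assume throughout this section that $\sigma_X \le 1$. For a finitely supported probability measure $\mu$ on $\R^d$, define Fernique's functional
\[
 W(\mu) = \sup \E \ip{G}{T},
\]
where the supremum is over all couplings of $G$ with a random vector $T$ of law $\mu$. The main work goes into the following estimate.

\begin{proposition}
\label{the:Index}
If $T$ has a finitely supported law $\mu$ and is arbitrarily coupled with $X$, then $\E \ip{X}{T} \le c_0 W(\mu)$.
\end{proposition}

Section~\ref{sec:Chain} attaches a Markov chain to any family of decoders. Sections~\ref{sec:Transport} and \ref{sec:Posterior} apply it to two families and obtain two bounds on $\E\ip{X}{T}$. Section~\ref{sec:ConclusionComparison} combines the bounds.

\subsection{Chaining along reversed decoders}
\label{sec:Chain}

We write $I(\cdot\,;\cdot)$ for mutual information. The sub-Gaussian assumption enters only through the following standard fact.

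\begin{lemma}
\label{the:Entropy}
If $V$ is a centered random vector with $\sigma_V \le 1$, and $U$ takes finitely many values, then $\E \big| \E[V \mid U] \big|^2 \le 2 I(V;U)$.
\end{lemma}
\begin{proof}
Let $v$ be the mean of the conditional law of $V$ given a value of $U$, and let $h$ be the relative entropy of this conditional law with respect to the law of $V$. The variational formula for entropy gives $|v|^2 \le h + \log \E e^{\ip{v}{V}} \le h + |v|^2/2$. Hence $|v|^2 \le 2h$, and we average over $U$.
\end{proof}

Fix $T$ and $\mu$ as in Proposition~\ref{the:Index}. Denote $A = \E\ip{X}{T}$ and $W = W(\mu)$, and let $H$ be the Shannon entropy of $\mu$. On a separate probability space, let $S$ have law $\mu$, let $Z$ be an independent standard Gaussian vector, and define for $s \ge 0$,
\[
 Y_s = sS + Z,
 \qquad
 J(s) = I(S;Y_s),
 \qquad
 m(s) = \E \big| S - \E[S \mid Y_s] \big|^2.
\]
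The formula of Guo, Shamai, and Verd\'u \cite{GSV} states that $J(s) = \int_0^s r \, m(r) \, dr$. Therefore $J(0+) = 0$, and by Fubini's theorem,
\begin{equation}
 \label{eq:Area}
 M := \int_0^\infty m(s) \, ds = \int_0^\infty \frac{J(s)}{s^2} \, ds.
\end{equation}

A \emph{decoder at level $s$} is a random vector $S'$ of law $\mu$ which is conditionally independent of $S$ given $Y_s$. Suppose that a decoder $S'_s$ has been chosen for every $s > 0$. Fix $q > 1$ and $\theta \in [0,1]$, and put $s_j = q^{j+\theta}$ for integers $j$.

For $n \ge 1$, we define a Markov chain
\[
 X \to T_n \to T_{n-1} \to \dots \to T_{-n}, \qquad T_n = T,
\]
by requiring that $(T_{j+1}, T_j)$ has the law of $(S'_{s_j}, S)$. Thus each step passes from a decoded value back to the channel input, and every $T_j$ has law $\mu$. Denote
\[
 x_j = \E[X \mid T_j],
 \qquad
 a_j = \E |x_j|^2,
 \qquad
 \Delta_j = \E \ip{X}{T_{j+1} - T_j}.
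\]

\begin{lemma}
\label{the:Chain}
The chain satisfies $a_n \le 2H$, and for $-n \le j < n$,
\begin{gather}
 \label{eq:ChainInformation}
 a_j \le 2 I(T_{j+1}; T_j) \le 2 J(s_j), \\
 \label{eq:ChainMarkov}
 \E[x_{j+1} \mid T_j] = x_j,
 \qquad
 \Delta_j = \E \ip{x_{j+1}}{T_{j+1} - T_j}.
\end{gather}
Moreover, $\sum_{j=-n}^{n-1} \Delta_j \to A$ as $n \to \infty$.
\end{lemma}
\begin{proof}
Lemma~\ref{the:Entropy} gives $a_j \le 2 I(X;T_j)$, which is at most $2H$. For $j < n$, the data processing inequality gives $I(X;T_j) \le I(T_{j+1};T_j) = I(S'_{s_j}; S) \le J(s_j)$. The identities \eqref{eq:ChainMarkov} hold because $\E[X \mid T_{j+1}, T_j] = x_{j+1}$. Finally, the sum of the $\Delta_j$ equals $A - \E\ip{x_{-n}}{T_{-n}}$, and
\[
 |\E\ip{x_{-n}}{T_{-n}}|^2 \le 2 J(s_{-n}) \, \E|T|^2 \to 0. \qedhere
\]
\end{proof}

We will average over $\theta$ by means of the identity
\begin{equation}
 \label{eq:Averaging}
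 \int_0^1 \sum_{j \in \mathbb{Z}} h(q^{j+\theta}) \, d\theta
 = \frac{1}{\log q} \int_0^\infty h(s) \, \frac{ds}{s},
\end{equation}
which holds for every measurable $h \ge 0$.

\subsection{Decoding by optimal transport}
\label{sec:Transport}

Our first decoder is optimally coupled with the channel output. The resulting bound is effective when $M$ is close to $2W$.

\begin{proposition}
\label{the:Transport}
We have $M \le 2W$ and $A \le \frac{e}{\sqrt 2} \sqrt{M(2W-M)}$.
\end{proposition}

For $s \ge 0$, define
\[
 F(s) = \max \Big\{ \E\ip{Z}{S'} - \frac{s}{2} \E|S'-S|^2 \Big\},
\]
where the maximum is over all random vectors $S'$ of law $\mu$ coupled with $(S,Z)$. The expression in braces equals $\E\ip{Y_s}{S'} - s \E|S|^2$, so it depends only on the joint law of $(Y_s,S')$. Hence the maximum is attained, and we may choose a maximiser $S'_s$ which is a decoder at level $s$. Denote $D(s) = \E|S'_s - S|^2$. The first part of the next lemma adapts the area identity of \cite{Zadik}.

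\begin{lemma}
\label{the:Area}
The function $D$ is nonincreasing, and $\int_0^\infty D(s) \, ds \le 2W$. Furthermore,
\begin{equation}
 \label{eq:Bias}
 \E \big| S'_s - \E[S \mid S'_s] \big|^2 \le D(s) - m(s).
\end{equation}
\end{lemma}
\begin{proof}
Let $r < s$. Using $S'_s$ as a competitor at level $r$, and $S'_r$ as a competitor at level $s$, we find that
\[
 \tfrac12 (s-r) D(s) \le F(r) - F(s) \le \tfrac12 (s-r) D(r).
\]
Hence $D$ is nonincreasing. Summing the left inequality over fine partitions of $[0,R]$ gives $\frac12 \int_0^R D(s) \, ds \le F(0) - F(R)$. Here $F(0) = W$, and the competitor $S' = S$ shows that $F(R) \ge 0$.

Next, denote $\hat S = \E[S \mid Y_s]$. By conditional independence, $\E[S \mid Y_s, S'_s] = \hat S$. Therefore
\[
 D(s) = \E|S'_s - \hat S|^2 + m(s)
 \qquad \text{and} \qquad
 S'_s - \E[S \mid S'_s] = \E[S'_s - \hat S \mid S'_s].
\]
Now \eqref{eq:Bias} follows from Jensen's inequality.
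\end{proof}

\begin{proof}[Proof of Proposition~\ref{the:Transport}]
Lemma~\ref{the:Area} shows that $m \le D$, so that $M \le 2W$. Run the chain with the decoders $S'_s$. By \eqref{eq:ChainMarkov}, the Cauchy--Schwarz inequality, and \eqref{eq:Bias},
\[
 \Delta_j
 = \E \big\langle x_{j+1}, \, T_{j+1} - \E[T_j \mid T_{j+1}] \big\rangle
 \le \sqrt{a_{j+1} \big( D(s_j) - m(s_j) \big)}.
\]
In particular, $\Delta_{n-1} \le \sqrt{2H D(s_{n-1})}$, and this bound tends to zero because $D$ is monotone and integrable. For the other terms we use \eqref{eq:ChainInformation}. Letting $n \to \infty$, we obtain
\[
 A \le \sum_{j \in \mathbb{Z}} \sqrt{2 J(q s_j) \big( D(s_j) - m(s_j) \big)}.
\]
By \eqref{eq:Averaging}, the Cauchy--Schwarz inequality, and \eqref{eq:Area},
\[
 A
 \le \frac{1}{\log q}
 \left( \int_0^\infty \frac{2 J(qs)}{s^2} \, ds \right)^{1/2}
 \left( \int_0^\infty \big( D(s) - m(s) \big) \, ds \right)^{1/2}
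 \le \frac{\sqrt{2qM(2W-M)}}{\log q}.
\]
The choice $q = e^2$ gives the claim.
\end{proof}

\subsection{Decoding by posterior sampling}
\label{sec:Posterior}

Our second decoder $S'_s$ is drawn from the conditional law of $S$ given $Y_s$. The resulting bound is effective when $M$ is small.

\begin{proposition}
\label{the:Posterior}
We have $A \le 2M/\log 5$.
\end{proposition}

The proof rests on an improvement of the data processing inequality $I(S;S'_s) \le J(s)$. It shows that whenever the decoder moves far from the input, a part of the information $J(s)$ is spent on the noise.

\begin{lemma}
\label{the:Surplus}
Let $S' = S'_s$ be the posterior sample. For any $g \colon \R^d \to \R^d$,
\[
 I(S;S')
 \le J(s) - s \, \E\ip{g(S')}{S'-S}
 + \tfrac12 \E|g(S')|^2 - \tfrac12 \E \big| \E[g(S') \mid S] \big|^2.
\]
\end{lemma}
\begin{proof}
The pairs $(S',Y_s)$ and $(S,Y_s)$ have the same law. Because $S'$ is conditionally independent of $S$ given $Y_s$, and $Z$ is independent of $S$, the chain rule gives
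\[
 J(s)
 = I(S'; S, Y_s)
 = I(S';S) + I(S'; Z \mid S)
 = I(S';S) + I(Z; S,S').
\]
Denote $\xi = g(S') - \E[g(S') \mid S]$, which is a function of $(S,S')$. By Lemma~\ref{the:Entropy},
\[
 I(Z;S,S')
 \ge \tfrac12 \E \big| \E[Z \mid S,S'] \big|^2
 \ge \E\ip{Z}{\xi} - \tfrac12 \E|\xi|^2.
\]
Here $\E|\xi|^2 = \E|g(S')|^2 - \E|\E[g(S') \mid S]|^2$. Moreover, $\E\ip{Y_s}{g(S')} = \E\ip{Y_s}{g(S)} = s \E\ip{S'}{g(S')}$, and therefore
\[
 \E\ip{Z}{\xi}
 = \E\ip{Y_s - sS}{g(S')}
 = s \, \E\ip{g(S')}{S'-S}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{the:Posterior}]
Run the chain with the posterior samples and $q = 5$. Apply Lemma~\ref{the:Surplus} at level $s_j$, with $g$ chosen so that $g(T_{j+1}) = x_{j+1}/2$. In view of \eqref{eq:ChainInformation} and \eqref{eq:ChainMarkov},
\[
 \frac{a_j}{2}
 \le I(T_{j+1};T_j)
 \le J(s_j) - \frac{s_j}{2} \Delta_j + \frac{a_{j+1} - a_j}{8}.
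\]
Because $s_j = 5 s_{j-1}$, this can be rearranged as
\[
 \Delta_j
 \le \frac{2 J(s_j)}{s_j} + \frac14 \left( \frac{a_{j+1}}{s_j} - \frac{a_j}{s_{j-1}} \right).
\]
The last terms telescope, and their sum is at most $H/(2s_{n-1})$, which tends to zero. Hence $A \le 2 \sum_{j \in \mathbb{Z}} J(s_j)/s_j$. The claim follows from \eqref{eq:Averaging} and \eqref{eq:Area}.
\end{proof}

\subsection{Concluding the proof of the convex order bound}
\label{sec:ConclusionComparison}

\begin{proof}[Proof of Proposition~\ref{the:Index}]
Since $W \ge 0$, we may assume that $A > 0$. Proposition~\ref{the:Posterior} gives $M \ge \frac12 A \log 5$, and Proposition~\ref{the:Transport} gives
\[
 2W \ge M + \frac{2A^2}{e^2 M}.
\]
The right side increases with $M$ for $M \ge \sqrt 2 A/e$, and $\frac12 \log 5 > \sqrt 2/e$. Therefore
\[
 2W \ge A \left( \frac{\log 5}{2} + \frac{4}{e^2 \log 5} \right) = \frac{2A}{c_0}. \qedhere
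\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:Comparison}: Upper bound]
Every convex function on $\R^d$ is an increasing limit of maxima of finitely many affine functions. By monotone convergence, it suffices to consider
\[
 f(x) = \max_{t \in \mathcal{T}} \{ \ip{x}{t} + b(t) \}
\]
for a finite set $\mathcal{T} \subset \R^d$. Let $T$ be a measurably chosen maximiser at the point $X$, and let $\mu$ be its law. For any $T'$ of law $\mu$ coupled with $G$, we have $\E f(c_0 G) \ge c_0 \E\ip{G}{T'} + \E b(T)$. Hence, by Proposition~\ref{the:Index},
\[
 \E f(X)
 = \E\ip{X}{T} + \E b(T)
 \le c_0 W(\mu) + \E b(T)
 \le \E f(c_0 G). \qedhere
\]
\end{proof}

\section{Proof of Gaussian decomposition}
\label{sec:Decomposition}

In this section we construct the summands in Theorem~\ref{the:Summands}. Fix $k \ge 3$, and denote
\[
 \rho = \sqrt{1 - 1/k}, \qquad \tau = \sqrt{1/k}.
\]
Each summand will have the law of $\rho G + \tau Z$, where $G$ is coupled with $X$ and $Z$ is an independent standard Gaussian vector. Section~\ref{sec:Mixing} shows that a little Gaussian noise allows $k$ copies of a strongly log-concave vector to cancel exactly. Section~\ref{sec:ConclusionDecomposition} applies this conditionally on $X$.

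\subsection{Cancellation for strongly log-concave distributions}
\label{sec:Mixing}

A law on $\R^d$ is called \emph{strongly log-concave} if it has a log-concave density with respect to the standard Gaussian measure. In the terminology of \cite{WW}, the next result says that a certain smoothing of such a law is completely mixable.

\begin{proposition}
\label{the:Mixing}
Let $\xi$ be a strongly log-concave random vector, and let $Z$ be an independent standard Gaussian vector. Then there exist random vectors $\eta_1, \dots, \eta_k$, each distributed as $\rho (\xi - \E\xi) + \tau Z$, such that $\eta_1 + \dots + \eta_k = 0$ almost surely.
\end{proposition}

\begin{proof}
Let $B$ and $B'$ be independent standard Brownian motions in $\R^d$. By Caffarelli's contraction theorem \cite{Caf}, $\xi$ has the law of $\Phi(B_1)$ for some $1$-Lipschitz map $\Phi \colon \R^d \to \R^d$. For $t < 1$, let $\Gamma(t,x)$ be the Jacobian matrix of $x \mapsto \E \Phi(x + B_{1-t})$. This matrix is continuous in $(t,x)$ and has operator norm at most one. It\^o's formula gives
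\[
 \Phi(B_1) - \E\Phi(B_1) = \int_0^1 \Gamma(t,B_t) \, dB_t.
\]
By the It\^o isometry and bounded convergence, the sums
\[
 \eta^{(n)}
 = \sum_{l=0}^{n-1} \Big( \rho \, \Gamma(l/n, B_{l/n}) \big( B_{(l+1)/n} - B_{l/n} \big)
 + \tau \big( B'_{(l+1)/n} - B'_{l/n} \big) \Big)
\]
converge in law to $\rho(\xi - \E\xi) + \tau Z$. It suffices to couple $k$ copies of $\eta^{(n)}$ so that their sum is zero. Indeed, the joint laws are then tight, and any weak limit has the required marginals and is supported on the closed set where the sum vanishes.

We construct $k$ copies of the random walk $(B_{l/n}, B'_{l/n})_{0 \le l \le n}$ one step at a time. Suppose that all copies have been defined up to time $l/n$, and condition on them. Let $\Gamma_i$ be the value of $\Gamma(l/n, B_{l/n})$ in the $i$-th copy. The matrices
\[
 A_i = \rho^2 \, \Gamma_i \Gamma_i^\top + \tau^2 \Id
\]
have their eigenvalues in $[1/k, 1]$. Lemma~\ref{the:Polygon} provides centered jointly Gaussian vectors $U_1, \dots, U_k$ with covariance matrices $A_1/n, \dots, A_k/n$ and sum zero. Their joint law depends continuously on the $\Gamma_i$.

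Draw these vectors. Then, for each $i$, draw a pair $(\beta_i, \beta_i')$ from the Gaussian law $\mathcal{N}(0, \Id/n)$ on $\R^{2d}$ conditioned on
\[
 \rho \, \Gamma_i \beta_i + \tau \beta_i' = U_i.
\]
Under $\mathcal{N}(0,\Id/n)$, the left side has the same law as $U_i$. Hence $(\beta_i, \beta_i')$ has law $\mathcal{N}(0,\Id/n)$ given the past of all copies, and we use it as the next increment of the $i$-th walk.

Each walk now has the correct law, and so does each copy of $\eta^{(n)}$. The $l$-th terms of these copies are $U_1, \dots, U_k$, which add up to zero. Therefore the copies add up to zero.
\end{proof}

\subsection{Concluding the proof of the decomposition}
\label{sec:ConclusionDecomposition}

We use the following strengthening of Strassen's theorem, due to Hua, Song, and Tudose.

\begin{proposition}[{\cite[Section 3]{HST}}]
\label{the:HST}
Let $V$ be a finitely supported random vector such that $V \lecx cG$ for some $0 < c < 1$. Then $V$ and $G$ can be coupled so that $\E[G \mid V] = V$, and so that the conditional law of $G$ given any value of $V$ is strongly log-concave.
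\end{proposition}

\begin{proof}[Proof of Theorem~\ref{the:Summands}: Upper bound]
Observe that $k\rho = \sqrt{k(k-1)}$. Assume first that $X$ is finitely supported and $\kappa_X < k\rho$. Couple $V = X/(k\rho)$ with $G$ as in Proposition~\ref{the:HST}.

For each value $v$ of $V$, apply Proposition~\ref{the:Mixing} to the conditional law of $G$ given $V = v$, whose mean is $v$. This yields random vectors $\eta_1, \dots, \eta_k$ with sum zero such that each pair $(V, \eta_i)$ has the law of $(V, \rho(G-V) + \tau Z)$, where $Z$ is a standard Gaussian vector independent of $(V,G)$. Define
\[
 G_i = \rho V + \eta_i, \qquad i = 1, \dots, k.
\]
Each $G_i$ has the law of $\rho G + \tau Z$, which is standard Gaussian. Furthermore, $G_1 + \dots + G_k = k \rho V = X$.

Now let $X$ be any centered vector with $\kappa_X \le k\rho$. Choose increasing finite sigma-algebras $\mathcal{F}_n$ which generate $\sigma(X)$, and put $X_n = (1-1/n) \E[X \mid \mathcal{F}_n]$. Then $X_n \to X$ in $L^1$, and Jensen's inequality gives $\kappa_{X_n} < k\rho$. Hence each $X_n$ is a sum of $k$ standard Gaussian vectors. The joint laws of the summands are tight, and any weak limit represents $X$ as such a sum.

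Finally, $k = \max\{3, \lceil \kappa_X \rceil + 1\}$ satisfies $\kappa_X \le k-1 < \sqrt{k(k-1)}$. This gives the upper bound in \eqref{eq:Summands}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:Three}: Upper bound]
If $\sgnorm{X} \le \sqrt{8/3}$, then \eqref{eq:LZ} gives $\sigma_X^2 \le \frac83 \log 2$. The same bound holds when $\sigma_X \le 1$. By Theorem~\ref{the:Comparison},
\[
 \kappa_X^2 \le 1.753^2 \cdot \tfrac83 \log 2 < 5.69 < 3 \cdot 2,
\]
so Theorem~\ref{the:Summands} applies with $k = 3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{the:Tail}]
Condition \eqref{eq:Tail} implies that $\ip{u}{X}^2$ is stochastically dominated by $2 \log 2 + 2E$, where $E$ is a standard exponential random variable. Hence
\[
 \E e^{\ip{u}{X}^2/5.6} \le \frac{2^{5/14}}{1 - 5/14} < 2,
\]
so that $\sgnorm{X}^2 \le 5.6$. By \eqref{eq:LZ} and Theorem~\ref{the:Comparison},
\[
 \kappa_X^2 \le 1.753^2 \cdot 5.6 \log 2 < 11.93 < 4 \cdot 3,
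\]
so Theorem~\ref{the:Summands} applies with $k = 4$.
\end{proof}

\section{Proof of lower bounds}
\label{sec:Lower}

The lower bound in \eqref{eq:Summands} is contained in \eqref{eq:Trivial}, and Example~\ref{exa:Gaussian} shows that it is attained. The remaining optimality claims follow from Examples~\ref{exa:Rademacher} and \ref{exa:Simplex}. That two summands do not suffice is already known; see \cite{HST} and the reference to \cite{LSS} given there. We include the short argument.

\begin{proof}[Verification of Example~\ref{exa:Rademacher}]
Let $g = \ip{G}{e_1}$. The vector $X$ has the law of $a \sqrt{\pi/2} \, \E[G \mid \operatorname{sign} g]$, so $\kappa_X \le a \sqrt{\pi/2}$. The test function $x \mapsto |\ip{x}{e_1}|$ gives the reverse inequality. For the lower bounds on $N(X)$ we project on $e_1$, and write $g_1, g_2, \dots$ for standard Gaussian variables.

Clearly $N(X) \ne 1$. If $g_1 + g_2 \in \{-a,a\}$ almost surely, then $e^{i\pi g_1/a} = -e^{-i\pi g_2/a}$. This is impossible, because both exponentials have the positive mean $e^{-\pi^2/(2a^2)}$. Hence $N(X) \ge 3$.

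Assume next that $\kappa_X = k \ge 2$ is an integer, so that $a = k \E|g|$. If $|g_1 + \dots + g_k| = a$ almost surely, then the two sides of
\[
 |g_1 + \dots + g_k| \le |g_1| + \dots + |g_k|
\]
have the same mean, and so they are equal almost surely. This forces $|g_1| \le a$ almost surely, which is false. Hence $N(X) \ne k$, and \eqref{eq:Summands} gives $N(X) = k+1$.
\end{proof}

\begin{proof}[Verification of Example~\ref{exa:Simplex}]
Let $r \in \{3,4\}$. We work in the hyperplane of $\R^r$ orthogonal to $\mathbf{1} = (1,\dots,1)$. With $L$ uniform on $\{1,\dots,r\}$, define
\[
 X = \sqrt{\beta} \, (e_L - \mathbf{1}/r),
 \qquad
 \beta = \frac{2(r-1) \log(r-1)}{r-2}.
\]

We first show that $\sigma_X \le 1$. This amounts to the critical temperature of the mean-field Potts model \cite{EW}, and we give a direct proof. The function $v \mapsto \log \E e^{\ip{v}{X}} - |v|^2/2$ attains its maximum on the hyperplane. At a maximiser $v$, every coordinate solves
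\[
 t + \sqrt{\beta}/r = C e^{\sqrt{\beta} t}
\]
with a common constant $C > 0$. By strict convexity, this equation has at most two solutions. Thus $v$ is a multiple of a unit vector $u$ whose coordinates take exactly two values. If one of the values occurs $pr$ times, then up to sign,
\[
 \ip{u}{X} = \sqrt{\frac{\beta}{r p (1-p)}} \, (\zeta - p),
\]
where $\zeta$ is a Bernoulli variable with mean $p$. By \cite[Theorem 3.1]{BM}, the squared sub-Gaussian parameter of $\zeta - p$ equals $(1-2p)/(2 \log \frac{1-p}{p})$, interpreted as $1/4$ when $p = 1/2$. Hence $\sigma^2_{\ip{u}{X}} = 1$ for $p \in \{1/r, 1-1/r\}$. In the only remaining case, $r = 4$ and $p = 1/2$, we get $\sigma^2_{\ip{u}{X}} = \frac34 \log 3 < 1$. Therefore the maximum is zero, and $\sigma_X \le 1$.

Now let $f(x) = \max_i x_i$. Then $\E f(X) = \sqrt{\beta}(1-1/r)$. For a standard Gaussian vector $G$ in the hyperplane, $\E f(G)$ is the expected maximum of $r$ independent standard Gaussian variables. This equals $3/(2\sqrt{\pi})$ for $r = 3$, and $6 \pi^{-3/2} \arctan \sqrt 2$ for $r = 4$. Since $\kappa_X \ge \E f(X) / \E f(G)$, the two cases give
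\[
 \kappa_X \ge \frac{8 \sqrt{\pi \log 2}}{9} > 1.311
 \qquad \text{and} \qquad
 \kappa_X \ge \frac{\pi^{3/2} \sqrt{3 \log 3}}{8 \arctan \sqrt 2} > 1.322.
\]
Embedding the hyperplane into $\R^d$ gives the same bounds in higher dimensions.
\end{proof}

\appendix

\section{Auxiliary results}

\begin{lemma}
\label{the:Polygon}
Let $k \ge 3$, and let $A_1, \dots, A_k$ be symmetric $d \times d$ matrices with eigenvalues in $[1/k,1]$. Then there exist centered jointly Gaussian vectors $U_1, \dots, U_k$ with covariance matrices $A_1, \dots, A_k$ such that $U_1 + \dots + U_k = 0$. Their joint covariance matrix can be chosen to depend linearly on $A_1, \dots, A_k$.
\end{lemma}

\begin{proof}
Define a symmetric block matrix $C$ by $C_{ii} = A_i$ and
\[
 C_{ij} = \frac{A_1 + \dots + A_k}{(k-1)(k-2)} - \frac{A_i + A_j}{k-2},
 \qquad i \ne j.
\]
Every block row of $C$ sums to zero. It therefore suffices to show that $C$ is positive semidefinite, because a centered Gaussian vector with covariance $C$ then has the required properties.

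The form $Q = \sum_{i,j} u_i^\top C_{ij} u_j$ does not change when a common vector is added to $u_1, \dots, u_k$, so we may assume that $\sum_i u_i = 0$. Denote $|u|_j^2 = u^\top A_j u$. Using $\sum_{i \ne j} u_i = -u_j$, we find that
\[
 (k-1)(k-2) \, Q = \sum_{j=1}^k Q_j,
 \qquad
 Q_j = k(k-1) |u_j|_j^2 - \sum_{i=1}^k |u_i|_j^2.
\]

Fix $j$, and put $w_i = u_i + u_j/(k-1)$ for $i \ne j$. These vectors sum to zero, and hence
\begin{equation}
 \label{eq:Pythagoras}
 \sum_{i=1}^k |u_i|_j^2 = \frac{k}{k-1} |u_j|_j^2 + \sum_{i \ne j} |w_i|_j^2.
\end{equation}
The same identity holds for the Euclidean norm. By \eqref{eq:Pythagoras} and the eigenvalue bounds,
\begin{align*}
 Q_j
 &= \frac{k^2(k-2)}{k-1} |u_j|_j^2 - \sum_{i \ne j} |w_i|_j^2 \\
 &\ge \frac{k(k-2)}{k-1} |u_j|^2 - \sum_{i \ne j} |w_i|^2
 \ = \ k |u_j|^2 - \sum_{i=1}^k |u_i|^2.
\end{align*}
The last expression sums to zero over $j$. Hence $Q \ge 0$.
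\end{proof}

\begin{thebibliography}{99}

\bibitem{AAV}
A.~R. Asadi, E.~Abbe, and S.~Verd\'u,
\emph{Chaining mutual information and tightening generalization bounds},
Advances in Neural Information Processing Systems \textbf{31} (2018).

\bibitem{BM}
V.~V. Buldygin and K.~K. Moskvichova,
\emph{The sub-Gaussian norm of a binary random variable},
Theory Probab. Math. Statist. \textbf{86} (2013), 33--49.

\bibitem{Caf}
L.~A. Caffarelli,
\emph{Monotonicity properties of optimal transportation and the FKG and related inequalities},
Comm. Math. Phys. \textbf{214} (2000), 547--563.

\bibitem{DP}
D.~Davis and S.~Power,
\emph{The sharp one-dimensional convex sub-Gaussian comparison constant},
arXiv:2604.03170, 2026.

\bibitem{EW}
R.~S. Ellis and K.~Wang,
\emph{Limit theorems for the empirical vector of the Curie--Weiss--Potts model},
Stochastic Process. Appl. \textbf{35} (1990), 59--79.

\bibitem{GSV}
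D.~Guo, S.~Shamai, and S.~Verd\'u,
\emph{Mutual information and minimum mean-square error in Gaussian channels},
IEEE Trans. Inform. Theory \textbf{51} (2005), 1261--1282.

\bibitem{HST}
D.~M. Hua, A.~Song, and S.~Tudose,
\emph{On Talagrand's convexity conjecture},
arXiv:2605.10908, 2026.

\bibitem{LZ}
L.~Leskel\"a and M.~Zhukov,
\emph{Sharp constants relating the sub-Gaussian norm and the sub-Gaussian parameter},
arXiv preprint, 2025.

\bibitem{Liu}
J.~Liu,
\emph{Simple and sharp generalization bounds via lifting},
arXiv preprint, 2025.

\bibitem{LSS}
Y.~P. Liu, A.~Sah, and M.~Sawhney,
\emph{A Gaussian fixed point random walk},
Innovations in Theoretical Computer Science, 2022.

\bibitem{Song}
A.~Song,
\emph{Sum of Gaussians and large sets},
arXiv preprint, 2026.

\bibitem{ST}
A.~Song and M.~Talagrand,
\emph{A very short proof of the subgaussian convex-order comparison theorem},
arXiv:2610.07876, 2026.

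\bibitem{Tal87}
M.~Talagrand,
\emph{Regularity of Gaussian processes},
Acta Math. \textbf{159} (1987), 99--149.

\bibitem{vH}
R.~van Handel,
\emph{On the subgaussian comparison theorem},
arXiv:2512.18588, 2025.

\bibitem{WW}
B.~Wang and R.~Wang,
\emph{The complete mixability and convex minimization problems with monotone marginal densities},
J. Multivariate Anal. \textbf{102} (2011), 1344--1360.

\bibitem{Zadik}
I.~Zadik,
\emph{A Bayesian proof and interpretation of Talagrand's majorizing measure theorem},
arXiv:2605.30321, 2026.

\bibitem{Zhang}
Y.~Zhang,
\emph{Sharp one-dimensional sub-Gaussian comparison in convex order},
arXiv:2604.26819, 2026.

\end{thebibliography}

\end{document}
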